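\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exact Flux Correlations of Energy Levels in Disordered Rings,\\
from Diffusion to Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly the statistics of the Aharonov--Bohm fluxes at which the
levels of a disordered ring cross the Fermi energy. The ring is a
time--reversal invariant wire of the Dorokhov--Mello--Pereyra--Kumar type, with
any number of channels and any ratio of circumference to localization length.
The joint distribution of all eigenvalues of its transfer matrix is shown to be
a Weyl denominator times a Pfaffian. It follows that all correlation functions
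of the crossing fluxes are Pfaffians of one explicit kernel. For thick wires the
kernel depends on the Drude conductance alone. In the diffusive limit it
describes the whole GOE--GUE crossover, and it reduces to the Diffuson and
Cooperon result outside the crossover region. We prove that the harmonics of the
current at the Fermi level are correlated at every conductance. The covariance
of two high harmonics at a fixed even distance tends in the diffusive limit to
the pure number $8/\pi-4$.
\end{abstract}

\maketitle

\section{Introduction}

The levels $e_n(\varphi)$ of a phase coherent ring move when the enclosed flux
$\varphi$, measured in flux quanta, is varied. Since the work of Thouless
\cite{Thouless} this motion has served as a probe of transport. It is described
by the single level currents $i=-\Delta^{-1}\partial_\varphi e_n$ and curvatures
$c=\Delta^{-1}\partial_\varphi^2e_n$, where $\Delta$ is the mean level spacing.
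In a diffusive ring with Thouless energy $E_c\gg\Delta$, a flux of order
$\varphi_c=(\Delta/E_c)^{1/2}$ takes the spectrum from the orthogonal (GOE) to
the unitary (GUE) class \cite{Dupuis}. At larger fluxes the current correlations
are given by Diffusons and Cooperons \cite{Szafer}.

Braun and Montambaux \cite{BM} explored the region where this expansion fails,
using simulations and a $2\times2$ random matrix model \cite{Kamenev}. They
observed that the current correlations scale with $\varphi/\varphi_c$ and that
different harmonics of the current are correlated. They also found that
$g_c=\langle|c|\rangle_{\varphi=0}$ grows linearly with the flux average
$g_d=\langle\overline{i^2}\rangle$, with slope about $6.7$. A relation of this
kind had been derived in Ref.~\cite{AM} from two assumptions. The first
identifies the correlations of $i$ with those of $\partial_\varphi{\cal N}$,
where ${\cal N}$ counts the levels below the Fermi energy. The second states
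that
\begin{equation}\label{decouple}
\langle\delta{\cal N}(\varphi)\,\delta{\cal N}(\varphi')\rangle
={\cal F}(\varphi+\varphi')+{\cal F}(\varphi-\varphi')
\end{equation}
for some function ${\cal F}$. The data of Ref.~\cite{BM} indicate that the two
cannot both be true.

Much of this has since been understood analytically for $E_c\gg\Delta$. The
curvature distribution proposed in Ref.~\cite{ZD} was derived in
Refs.~\cite{Oppen,FS}. Fyodorov and Sommers \cite{FS} obtained $g_c/g_d=2\pi$
and the first correction to $g_c$, and Ref.~\cite{YK} gives the correction to
the shape of the distribution. Parametric two--point functions and velocity
distributions are known in the zero--mode approximation
\cite{SA,Taniguchi,Langen}. The harmonics were studied further in
Ref.~\cite{Guarneri}. These analytical methods do not reach rings whose
circumference $L$ is comparable with the localization length.

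For an \emph{open} wire that regime is covered by the
Dorokhov--Mello--Pereyra--Kumar (DMPK) equation \cite{DMPK,Beenakker} and by the
one--dimensional sigma model, and exact results are available
\cite{Zirnbauer,BR,Caselle}. They concern the singular values of the transfer
matrix. The spectrum of the \emph{closed} ring depends on its eigenvalues, as
Anderson and Lee used for one channel \cite{AL}. For many channels, the mean
number of eigenvalues on the unit circle has been studied semiclassically and
numerically in periodic waveguides \cite{Faure,Barra}. We know of no earlier
determination of their correlation functions.

Here we solve this eigenvalue problem for the DMPK wire with time--reversal
symmetry. The number of channels and the length are arbitrary. The results are:
\begin{enumerate}
\item the joint distribution of all eigenvalues of the transfer matrix,
eqn.~(\ref{main});
\item all correlation functions of the fluxes at which levels cross the Fermi
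energy, eqn.~(\ref{Rn});
\item a proof that eqn.~(\ref{decouple}) fails at every conductance, with the
size of the failure in the diffusive limit, eqn.~(\ref{harm}).
\end{enumerate}

Several ingredients are borrowed. The DMPK equation is diffusion on a symmetric
space \cite{Huffmann}. The density for each type of spectrum is therefore an
orbital integral of a heat kernel. General formulas for such integrals are due
to Herb \cite{Herb}, who reduces them to ranks one and two, and to Bismut
\cite{Bismut}, whose formula contains the Gaussian average over imaginary angles
that appears below. We do not use these formulas. Our point is that all types of
spectrum combine into one Pfaffian whose moment matrix can be inverted
explicitly, much as for real Gaussian matrices \cite{Edelman,Ginibre}.

Section II defines the model and derives the joint distribution. Section III
gives the correlation functions, examines them in the two flux regimes of a
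diffusive ring, and treats the harmonics. Section IV compares the one--point
function with the known conductance ratio. Section V concludes.

\section{Distribution of level crossings}

\subsection{Crossings and multipliers}

In a real basis the transfer matrix $M$ of a time--reversal invariant wire with
$N$ channels belongs to $G={\rm Sp}(2N,\mathbb R)$, so that $M^TJM=J$. Put
$\Sigma=iJ$. A vector $\psi\in\mathbb C^{2N}$ carries the current
$\psi^\dagger\Sigma\psi$, and $M^\dagger\Sigma M=\Sigma$. The subgroup
$K=G\cap{\rm O}(2N)\simeq{\rm U}(N)$ commutes with $\Sigma$ and mixes channels
without backscattering.

Let $X_a$ and $Z_b$ be bases of the symmetric and of the antisymmetric matrices
in the Lie algebra of $G$, orthonormal for $\frac12{\rm tr}\,X^TX'$. Our model
is the isotropic DMPK wire, defined by the Stratonovich equation
\begin{equation}\label{sde}
dM=\sqrt2\sum_aX_aM\circ dB_a(\tau),\qquad
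M(0)\ \text{uniform on }K,
\end{equation}
with independent standard Brownian motions $B_a$. The singular values of $M$
obey the DMPK equation \cite{Beenakker} with
\begin{equation}
\tau=\frac{L}{2(N+1)l},
\end{equation}
where $l$ is the mean free path. For $N\gg1$ the Drude conductance is $1/2\tau$
in units of $e^2/h$, and $E_c/\Delta=1/4\pi\tau$. The distribution of $M$ is
invariant under left and right multiplication by $K$. For $\tau>0$ it has a
smooth density, the heat kernel of $K\backslash G$. In particular $M$ has simple
spectrum almost surely. Disorder averages are written $\langle\ldots\rangle$.

The eigenvalues of $M$ come in pairs $z,1/z$. If $|z|=1$ and $M\psi=z\psi$, then
$\psi^\dagger\Sigma$ is the corresponding left eigenvector. A simple eigenvalue
thus has $\psi^\dagger\Sigma\psi\neq0$, and its partner, with eigenvector
$\bar\psi$, has the opposite current. From each pair we select the eigenvalue
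with $|z|<1$ or, on the unit circle, the one with positive current. We call the
selected numbers $z_1,\ldots,z_N$ the \emph{multipliers}. Those inside the disc
are real or occur in conjugate pairs.

The ring has a level at the Fermi energy $E$ when $M$ has the eigenvalue
$e^{i\theta}$, with $\theta=2\pi\varphi$. To include the energy one adds the free
propagation $i\kappa\Sigma M\,d\tau$ to eqn.~(\ref{sde}), with $\kappa$ a
positive multiple of $E$. This only rotates the noise by elements of $K$, so the
distribution of $M$ is the same at all energies. From
$M^{-1}\partial_\kappa M=i\Sigma\int_0^\tau M^\dagger M\,d\tau'$ we get
\[
\frac{d\theta}{d\kappa}=\frac{\int_0^\tau|M(\tau')\psi|^2d\tau'}
{\psi^\dagger\Sigma\psi}.
\]
Each multiplier $e^{i\theta_j}$ therefore marks an upward crossing of $E$ at
$\theta=\theta_j$ and a downward crossing at $\theta=-\theta_j$. There are no
other crossings.

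\subsection{The joint distribution}

Let $h_\tau(u)=(4\pi\tau)^{-1/2}e^{-u^2/4\tau}$. The symbol $\EE$ denotes the
average over two independent auxiliary variables $U,V$ with density $h_\tau$. We
write
\[
Y=U+V,\qquad \zeta=U+i\theta,\qquad \zeta'=V+i\theta',\qquad
\gamma(\zeta)=-\frac1{2\sinh\zeta},
\]
and define
\begin{equation}\label{wF}
w_\tau(\theta)=\EE\,\gamma(\zeta),\qquad
F(\theta,\theta')=\EE\,\gamma(\zeta+\zeta')\,[\gamma(\zeta')-\gamma(\zeta)].
\end{equation}
Since $1/|\zeta|$ is locally integrable in the plane, both integrands are
absolutely integrable over the Gaussian variables and the angles together. The
symmetry $(U,V)\to(-U,-V)$ shows that $F$ is real and that $w_\tau(\theta)$ is
$i\sin\theta$ times a positive even function.

Put $x=z+1/z$. On the closed unit disc define the complex measure
\begin{equation}
w(dz)=\begin{cases}
w_\tau(\theta)\,d\theta/2\pi, & z=e^{i\theta},\\
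\pm\frac12h_\tau(u)\,du, & z=\pm e^{-u},\ u>0.
\end{cases}
\end{equation}
On pairs of points define the antisymmetric measure
\begin{equation}\label{W}
W(dz,dz')=\begin{cases}
F(\theta,\theta')\,d\theta\,d\theta'/(2\pi)^2,
 & z=e^{i\theta},\ z'=e^{i\theta'},\\
\sgn(x'-x)\,w(dz)\,w(dz'),
 & \text{one real, the other real or unimodular},\\
h_{\tau/2}(u)\,w_{\tau/2}(\theta)\,du\,d\theta/2\pi,
 & z'=\bar z=e^{-u+i\theta},\ u>0.
\end{cases}
\end{equation}
All angles run over $(-\pi,\pi)$. Finally let $\rho=(1,2,\ldots,N)$ and
\begin{equation}
D_N(z)=\det\big[z_k^{-j}-z_k^{\,j}\big]_{j,k=1}^N
=\prod_k(z_k^{-1}-z_k)\prod_{j<k}(x_k-x_j).
\end{equation}

Our first result is the following. \emph{For every $N\geq1$ and $\tau>0$, the
distribution $\mu_N$ of the multipliers, listed in random order, equals}
\begin{equation}\label{main}
\nu_N=\frac{e^{-\tau|\rho|^2}}{N!}\,D_N(z)\,
\Pf\big[W(dz_j,dz_k)\big]_{j,k=1}^N .
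\end{equation}
\emph{For odd $N$ the matrix is bordered by a last column $w(dz_j)$ and a last
row $-w(dz_k)$.}

We first show that $\mu_N$ and $\nu_N$ give the same average to every symmetric
Laurent polynomial (Secs.~\ref{momnu} and \ref{mommu}). We then show that they
agree whenever some multiplier is inside the disc, after which the moments fix
the remainder (Sec.~\ref{inside}).

\subsection{Moments of the Pfaffian}\label{momnu}

Let $\chi_n(y)=\one_{n>0}-\one_{y>0}$. For real $y\neq0$ the geometric series
gives
\begin{equation}\label{series}
\gamma(y+i\theta)=\sum_{n\ {\rm odd}}\chi_n(y)\,e^{n(y+i\theta)} .
\end{equation}
Define an antisymmetric function $a(l,m)$ of two integers as follows. For $l<m$
it is $1$ if $l$ is positive and odd and $m$ is even, and $0$ otherwise. We allow
$m=\infty$ and count it as even. We claim that for all integers $l,m$
\begin{equation}\label{moments}
\int z^{-l}\,w(dz)=e^{\tau l^2}a(l,\infty),\qquad
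\iint z^{-l}z'^{-m}\,W(dz,dz')=e^{\tau(l^2+m^2)}a(l,m).
\end{equation}

Both measures change sign when all their arguments change sign. The first
integral thus vanishes for even $l$, and the second for even $l+m$. For odd $l$
the circle contributes $\EE\,e^{lU}\chi_l(U)$ to the first integral and the real
axis contributes $\EE\,e^{lU}\one_{U>0}$. The sum is $e^{\tau l^2}\one_{l>0}$,
as claimed.

In the second integral we may take $l$ odd and $m$ even. By eqn.~(\ref{series})
each part of $W$ contributes the average of $e^{lU+mV}$ times the following
factor:
\begin{center}
\begin{tabular}{ll}
$z$ and $z'$ unimodular: & $\chi_l(Y)\,\chi_{m-l}(V)$\\
$z$ unimodular, $z'$ real:\qquad\qquad & $\chi_l(U)\,\one_{V>0}$\\
$z$ real, $z'$ unimodular: & $0$\\
$z$ and $z'$ real: & $\one_{U>0}\,\one_{V>U}$\\
$z'=\bar z$: & $\one_{Y>0}\,\chi_{m-l}(V-U)$
\end{tabular}
\end{center}
In the first line only the term $\gamma(\zeta+\zeta')\gamma(\zeta')$ has the
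required parities. The fourth line results from summing over the four choices of
signs. The last line uses that $(V\pm U)/2$ are independent with density
$h_{\tau/2}$. The five factors add up to
\[
\one_{l>0}\one_{m>l}+(\one_{U>0}-\one_{Y>0})(\one_{V>U}-\one_{V>0}).
\]
The first bracket can be nonzero only if $|V|\geq|U|$, and the second only if
$|V|\leq|U|$. Their product vanishes almost surely, which proves
eqn.~(\ref{moments}). This cancellation is a rank two instance of Langlands'
combinatorial lemma.

For integers $l_1<\ldots<l_N$ let $A_l(z)=\det[z_k^{-l_j}]$. If $f$ is a
symmetric Laurent polynomial, then $fD_N$ is antisymmetric and is a finite sum
$\sum_lf_lA_l$. We use de Bruijn's identity \cite{Bruijn}
\begin{equation}\label{bruijn}
\frac1{N!}\int\det[\phi_j(z_k)]\,\Pf[W(dz_j,dz_k)]
=\Pf\Big[\iint\phi_j(z)\phi_k(z')\,W(dz,dz')\Big],
\end{equation}
where for odd $N$ the right side has the border $\int\phi_j\,w$. It gives
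\begin{equation}\label{fnu}
\int f\,d\nu_N=\sum_lf_l\,e^{\tau(|l|^2-|\rho|^2)}\,c_l,\qquad
c_l=\Pf[a(l_j,l_k)],
\end{equation}
with $l_{N+1}=\infty$ appended for odd $N$.

The first row of the last matrix vanishes unless $l_1$ is positive and odd. Two
consecutive positive $l_j$ of equal parity give equal rows. In the remaining
case the second row has a single nonzero entry, and expanding along it removes
$l_1$ and $l_2$. Hence
\begin{equation}\label{cl}
c_l=\begin{cases}1,& l_1>0\ \text{and}\ l_j\equiv j\ ({\rm mod}\ 2)\
\text{for all }j,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Moments of the wire}\label{mommu}

A little absorption moves the multipliers off the circle. Let $g\in G$,
$\epsilon>0$ and $ge^{-\epsilon\Sigma}\psi=z\psi$. Let $\psi_\pm$ be the
components of $\psi$ with $\Sigma=\pm1$. Equating the currents of the two sides
gives
\[
(|z|^2-e^{-2\epsilon})\,|\psi_+|^2=(|z|^2-e^{2\epsilon})\,|\psi_-|^2 .
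\]
There is thus no eigenvalue with $e^{-\epsilon}<|z|<e^{\epsilon}$. The complex
symplectic matrix $ge^{-\epsilon\Sigma}$ has $N$ ``inner'' eigenvalues with
$|z|\leq e^{-\epsilon}$, and their eigenvectors have positive current. If $g$
has simple spectrum, the inner eigenvalues tend to its multipliers as
$\epsilon\to0$.

Since $x_k-x_j=(z_k^{-1}-z_j^{-1})(1-z_jz_k)$, we have
\begin{equation}\label{Phi}
\Phi_l\equiv\frac{A_l(z)}{D_N(z)}
=\frac{S_\lambda(z^{-1})}{\prod_{j\leq k}(1-z_jz_k)},\qquad
\lambda_{N+1-j}=l_j-j .
\end{equation}
Here $S_\lambda$ is the character of ${\rm U}(N)$ with highest weight $\lambda$,
a symmetric Laurent polynomial. Evaluated at the eigenvalues inside the disc,
$\Phi_l$ is a holomorphic class function on the set of matrices in
${\rm Sp}(2N,\mathbb C)$ with no unimodular eigenvalue. It has the form of a
character of the holomorphic discrete series.

Regard $X_a$ and $Z_b$ as the vector fields that generate left multiplication.
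On holomorphic class functions, at matrices with simple spectrum, the Casimir
operator $\Omega=\sum X_a^2-\sum Z_b^2$ acts by Harish-Chandra's formula
\cite{HC,Helgason}
\[
\Omega\Phi=D_N^{-1}\Big[\sum_j(z_j\partial_{z_j})^2-|\rho|^2\Big](D_N\Phi).
\]
It follows that $\Omega\Phi_l=(|l|^2-|\rho|^2)\Phi_l$, and by continuity this
holds on the whole set.

Now put $\Psi(g)=\int_K\Phi_l(gke^{-\epsilon\Sigma})\,dk$ for $g\in G$. This
function satisfies the same eigenvalue equation. It is left invariant under $K$,
because $\Phi_l$ is a class function and $K$ commutes with $\Sigma$. Thus
$Z_b\Psi=0$, and $\Psi$ is an eigenfunction of the generator $\sum X_a^2$ of
eqn.~(\ref{sde}).

The denominator in eqn.~(\ref{Phi}) is bounded away from zero at fixed
$\epsilon$, and $|z_j|^{-1}\leq e^\epsilon\|g\|$. So $\Psi$ grows at most like a
power of $\|g\|$. The running maximum of $\|M\|$ has all moments, since
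eqn.~(\ref{sde}) is linear. It\^o's formula and right invariance under $K$
therefore give
\[
\langle\Phi_l(Me^{-\epsilon\Sigma})\rangle=\langle\Psi(M)\rangle
=e^{\tau(|l|^2-|\rho|^2)}\,\Psi(1).
\]

In $\Psi(1)$ the $z_j$ are $e^{-\epsilon}$ times the eigenvalues of a Haar
unitary matrix. Littlewood's identity states that
$\prod_{j\leq k}(1-z_jz_k)^{-1}$ is the sum of $S_{\lambda'}(z)$ over all
partitions $\lambda'$ with even parts \cite{Macdonald}. By orthogonality of
characters, $\Psi(1)$ is $1$ if all $\lambda_j$ are even and nonnegative, and
$0$ otherwise. This is the number $c_l$ of eqn.~(\ref{cl}).

Summing with the coefficients $f_l$, we find that the average of $f$ at the
inner eigenvalues equals the right side of eqn.~(\ref{fnu}) for every
$\epsilon$. For $\epsilon\leq1$ the function $f$ is bounded by a fixed multiple
of a power of $\|M\|$. Dominated convergence yields
\begin{equation}\label{samemoments}
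\int f\,d\mu_N=\int f\,d\nu_N .
\end{equation}

\subsection{Multipliers with $|z|<1$}\label{inside}

A real multiplier corresponds to a line in $\mathbb R^{2N}$ that is invariant
under $M$. A conjugate pair with $|z|<1$ corresponds to an invariant plane on
which the symplectic form vanishes. We count these isotropic subspaces, of
dimension $d=1$ or $2$, by a partial triangularization in the manner of
Refs.~\cite{Edelman,DS}.

Let $P\subset G$ be the stabilizer of one isotropic subspace of dimension $d$.
An element $b\in P$ acts on the subspace by a matrix $T\in{\rm GL}(d,\mathbb R)$.
On the symplectic complement modulo the subspace it acts by a matrix
$M'\in{\rm Sp}(2N-2d,\mathbb R)$.

The group $K$ is transitive on $G/P$. Write each point of $G/P$ as $kP$, with
$k\in K$ chosen smoothly on coordinate patches. In the coordinates $M=kb$ the
Haar measure is $dk\,db$, where $dk$ is the uniform probability on $G/P$ and $db$
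is a right Haar measure. If $f_\tau$ is the density of $M$, then $f_\tau(b)\,db$
is a probability measure.

The coordinates $M=kbk^{-1}$ instead cover each $M$ once per invariant subspace.
At $k=1$ the two maps have the differentials
\[
dM\,M^{-1}=dk+db\,b^{-1},\qquad
dM\,M^{-1}=(1-{\rm Ad}\,b)\,dk+db\,b^{-1}.
\]
The ratio of their Jacobians is ${\cal J}(b)=|\det(1-{\rm Ad}\,b)|$, taken on
the tangent space of $G/P$. For any function $\phi\geq0$ of the conjugacy
classes of $T$ and $M'$ we obtain
\begin{equation}\label{count}
\Big\langle\sum_{\text{invariant subspaces}}\phi\Big\rangle
=\int_P\phi\,{\cal J}(b)\,f_\tau(b)\,db .
\end{equation}
Let $\omega_a$ be the eigenvalues of $T$ and $z_j$ the multipliers of $M'$. The
eigenvalues of ${\rm Ad}\,b$ on the tangent space are $z_j^{\pm1}/\omega_a$ and
$1/\omega_a\omega_{a'}$ with $a\leq a'$. Their product has modulus
$|\det T|^{-2r}$, where $r=N-(d-1)/2$.

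We need the distribution of $(T,M')$ under $f_\tau(b)\,db$. It is left invariant
under $K\cap P={\rm O}(d)\times{\rm U}(N-d)$. Modulo this group it is the
projection of Brownian motion on $K\backslash G$ along the horospheres, whose
volume element is $|\det T|^{2r}$. On functions of $(T,M')$ the Laplacian of
$K\backslash G$ is the sum of the Laplacians of the two factors and the drift
$\nabla\ln|\det T|^{2r}\cdot\nabla$ (Ref.~\cite{Helgason}, Ch.~II, \S3). The
drift only shifts the Gaussian variable $\ln|\det T|$, whose variance is
$2\tau d$. It therefore amounts to the weight
\begin{equation}\label{tilt}
e^{-\tau dr^2}\,|\det T|^{r}
\end{equation}
relative to the distribution without drift.

Without drift, $M'$ is a wire with $N-d$ channels and parameter $\tau$,
independent of $T$. For $d=1$ we have $T=\pm e^{-u}$, with a fair sign and $u$
of density $h_\tau$. For $d=2$ we have $T=e^{-u}T'$, where $u$ has density
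$h_{\tau/2}$ and is independent of $T'$. With probability $\frac12$ we have
$\det T'=1$, and $T'$ is then a one--channel wire with parameter $\tau/2$. The
parameter is halved because the generators ${\rm diag}(u,\pm u)$ of
${\rm GL}(2,\mathbb R)$ have squared norm $2u^2$.

We now prove eqn.~(\ref{main}) by induction on $N$, for all $\tau$ at once,
starting from $\mu_0=\nu_0=1$.

\emph{Configurations with a conjugate pair.} Let $N\geq2$ and
$z_N=\bar z_{N-1}=e^{-u+i\theta}$ with $u>0$. The eigenvalues listed above give
\[
|\det T|^r{\cal J}=\frac{|D_N/D_{N-2}|}{2|\sin\theta|}.
\]
By the case $N=1$, the multiplier of $T'$ has the density
$2e^{-\tau/2}|\sin\theta\,w_{\tau/2}(\theta)|/2\pi$ on the circle. Also
$2r^2+\frac12=N^2+(N-1)^2$. A given pair occupies the last two places of the
list with probability $2/N(N-1)$. Eqns.~(\ref{count}) and (\ref{tilt}) thus give,
on this set,
\begin{equation}\label{rec2}
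\mu_N=\frac{e^{-\tau[N^2+(N-1)^2]}}{N(N-1)}
\left|\frac{D_N}{D_{N-2}}\,W(dz_{N-1},dz_N)\right|\mu_{N-2}.
\end{equation}

In $\nu_N$ only the terms of the Pfaffian that contain $W(dz_{N-1},dz_N)$ charge
this set. So $\nu_N$ obeys the same recursion without the modulus. The quantity
inside the modulus is nonnegative. Indeed
$x_N-x_{N-1}=-4i\sinh u\sin\theta$, the function $w_{\tau/2}$ has the phase of
$i\sin\theta$, and the other factors of $D_N/D_{N-2}$ come in conjugate pairs.
Hence $\mu_N=\nu_N$ on all configurations with a conjugate pair inside the disc.

\emph{Configurations with a real multiplier and no such pair.} All $x_j$ are now
real. Let $z_N$ be the multiplier of smallest modulus and put $s=\sgn z_N$. For
$d=1$ we have $|\det T|^r{\cal J}=|D_N/D_{N-1}|$, so that
\begin{equation}\label{rec1}
\mu_N=\frac{e^{-\tau N^2}}{N}\left|\frac{D_N}{D_{N-1}}\,w(dz_N)\right|\mu_{N-1}.
\end{equation}

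Since $\sgn(x_N-x_j)=s$ for all $j<N$, the ratio $D_N/D_{N-1}$ has the sign
$s^N$, and $W(dz_j,dz_N)=s\,w(dz_N)\,w(dz_j)$. For even $N$ the last column is
thus $s\,w(dz_N)$ times the border of the matrix for $N-1$. For odd $N$ we
subtract $s\,w(dz_N)$ times the border from row and column $N$, which leaves in
that row only the entry $w(dz_N)$. In both cases the Pfaffian is $s^N|w(dz_N)|$
times the Pfaffian for $N-1$. So $\nu_N$ also obeys eqn.~(\ref{rec1}), and
$\mu_N=\nu_N$ on these configurations.

\emph{Configurations on the circle.} The difference $\mu_N-\nu_N$ is now a finite
symmetric measure on the torus $|z_1|=\ldots=|z_N|=1$. By
eqn.~(\ref{samemoments}) all its Fourier coefficients vanish. It is therefore
zero, and eqn.~(\ref{main}) is proved.

\section{Crossing and current correlation functions}

\subsection{Arbitrary flux and length}

Let $R_n(\theta_1,\ldots,\theta_n)$ be the mean density of ordered $n$--tuples
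of distinct upward crossings. For $j\geq0$ define
\begin{equation}\label{st}
s_j(\theta)=e^{-\tau j^2}\sin j\theta,\qquad
t_j(\theta)=\frac{e^{-\tau j^2}}{\pi}\,
\im\EE\,\frac{\one_{Y>0}\,e^{-j(Y+i\theta)}}{\sinh(U+i\theta)} .
\end{equation}
For two sequences put
\begin{equation}\label{bracket}
\{u,v\}=\sum_{j=0}^{N-1}(u_jv_{j+1}-u_{j+1}v_j).
\end{equation}
A prime on $s$ or $t$ means that the argument is $\theta'$. Our second result is
that, \emph{for every $N$, $\tau>0$ and $n$, and for almost all arguments,}
\begin{equation}\label{Rn}
R_n=\Pf\big[{\cal K}(\theta_a,\theta_b)\big]_{a,b=1}^n,\qquad
{\cal K}(\theta,\theta')=
\begin{pmatrix}\{s,s'\}&\{s,t'\}\\
\{t,s'\}&\{t,t'\}+F(\theta,\theta')/\pi^2\end{pmatrix}.
\end{equation}

The derivation follows the generating function method of
Refs.~\cite{TW,Ginibre}. Let $N$ be even, and let $f$ be a bounded function on
the circle, extended by zero to the disc. Put $p_j(z)=e^{-\tau j^2}(z^{-j}-z^j)$,
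which equals $-2is_j$ on the circle. Eqns.~(\ref{main}), (\ref{moments}) and
(\ref{bruijn}) give
\begin{equation}\label{gen}
\Big\langle\prod_j[1+f(z_j)]\Big\rangle=\Pf(a+\delta a),
\end{equation}
where $a_{jk}=a(j,k)$ for $1\leq j,k\leq N$, and
\begin{align*}
\delta a_{jk}&=\int f\,(s_jq_k-q_js_k)\,d\theta
-\frac1{\pi^2}\iint f(\theta)f(\theta')\,s_js'_k\,F\,d\theta\,d\theta',\\
q_k(\theta)\,d\theta&=-2i\int_{z'}p_k(z')\,W(dz,dz'),\qquad z=e^{i\theta}.
\end{align*}
We have $\Pf a=1$. Since $a(j,k+1)-a(j,k-1)=\delta_{jk}$ and
$a(j,0)=a(j,N+1)=0$, the inverse of $a$ is tridiagonal. Its only nonzero entries
are $(a^{-1})_{j+1,j}=-(a^{-1})_{j,j+1}=1$.

To compute $q_m$ we use the partial fraction expansion
\[
\gamma(\zeta+\zeta')[\gamma(\zeta')-\gamma(\zeta)]
=\gamma(\zeta)\big[-\tfrac12\coth\zeta'+\tfrac12\coth(\zeta+\zeta')
-\gamma(\zeta+\zeta')\big].
\]
Apart from its constant term, $-\frac12\coth$ has the expansion (\ref{series})
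with $n$ even. For $m\neq0$ the coefficient of $e^{im\theta'}$ is therefore
\[
\gamma(\zeta)\big[\one_{m\,{\rm even}}\,\chi_m(V)\,e^{mV}
-\chi_m(Y)\,e^{m(Y+i\theta)}\big].
\]
Real points $z'$ add $\one_{m\,{\rm even}}\,w_\tau(\theta)\,\EE\,e^{mV}\one_{V>0}$
to its average. Altogether,
\[
\int_{z'}z'^{-m}\,W(dz,dz')=\frac{d\theta}{2\pi}
\Big[\one_{m>0,\ {\rm even}}\;e^{\tau m^2}w_\tau(\theta)
-\EE\,\gamma(\zeta)\chi_m(Y)e^{m(Y+i\theta)}\Big].
\]
Subtract the same expression with $m\to-m$ and use the symmetry
$(U,V)\to(-U,-V)$, which also gives $t_0=iw_\tau/\pi$. The result is
\begin{equation}\label{q}
q_m=t_m-\one_{m\,{\rm even}}\,t_0 .
\end{equation}

Now write eqn.~(\ref{gen}) as the Gaussian average of
$\exp(\frac12\sum\eta_j\,\delta a_{jk}\,\eta_k)$ over anticommuting variables, in
which $\eta_j\eta_k$ has the contraction $(a^{-1})_{kj}$. The term quadratic in
$f$ is generated by an independent anticommuting field $\xi(\theta)$ with
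contraction $F(\theta,\theta')/\pi^2$. The exponent then becomes
\[
\int f\;\Big(\sum_js_j\eta_j\Big)\Big(\sum_kq_k\eta_k+\xi\Big)\,d\theta .
\]
At order $n$ in $f$, Wick's theorem gives eqn.~(\ref{Rn}) with $q$ in place of
$t$. The term $j=0$ of eqn.~(\ref{bracket}) may be included because
$s_0=q_0=0$. For even $N$ the sequence $\one_{m\,{\rm even}}$ has zero bracket
with every sequence, so eqn.~(\ref{q}) allows us to replace $q$ by $t$.

For odd $N$ the border of eqn.~(\ref{gen}) acts as an index $N+1$ with
$s_{N+1}=0$ and $q_{N+1}=-t_0$. The same argument then applies to size $N+1$,
with $s_{N+1}$ and $t_{N+1}$ replaced by zero. The extra term of the bracket
vanishes. This completes the proof of eqn.~(\ref{Rn}).

The number of channels enters only as the upper limit of the sum
(\ref{bracket}). From $|\sin j\theta|\leq j\,|\sinh(u+i\theta)|$ and
$\int|\im\,[1/\sinh(u+i\theta)]|\,du=\pi$ we get
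\begin{equation}\label{bound}
|t_j(\theta)|\leq e^{-\tau j^2}\,[\,j/\pi+h_\tau(0)\,].
\end{equation}
As $N\to\infty$ at fixed $\tau$, the kernel thus converges uniformly, with error
$O(N^2e^{-2\tau N^2})$. For thick wires all $R_n$ depend on the sample only
through $\tau$. The diffusive limit below means $N\to\infty$ followed by
$\sigma\equiv\sqrt{2\tau}\to0$. We write $\hat\EE$ for the average over $U,V$ of
unit variance.

\subsection{$\varphi\sim\varphi_c\ll1$}

Put $\theta=\sigma\vartheta$, so that $\vartheta=(2\pi)^{3/2}\varphi/\varphi_c$,
and let $\alpha=j\sigma$. We rescale $U$ and $V$ by $\sigma$. Then $s_j$,
$\sigma t_j$ and $\sigma^2F$ tend to
\begin{gather*}
\hat s=e^{-\alpha^2/2}\sin\alpha\vartheta,\qquad
\hat t=\frac{e^{-\alpha^2/2}}{\pi}\,
\im\hat\EE\,\frac{\one_{Y>0}\,e^{-\alpha(Y+i\vartheta)}}{U+i\vartheta},\\
\hat F=\hat\EE\,\frac{U-V+i(\vartheta-\vartheta')}
{4(U+i\vartheta)(V+i\vartheta')\,[Y+i(\vartheta+\vartheta')]} .
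\end{gather*}
Here $\vartheta$, $\vartheta'$ and $\vartheta+\vartheta'$ are fixed and nonzero.
The convergence is dominated, because
$|\sigma/\sinh\sigma(u+i\vartheta)|\leq\sigma/|\sin\sigma\vartheta|$. For the
same reason $s_j$, $\sigma t_j$ and their derivatives in $\alpha$ have Gaussian
bounds that are uniform in $\sigma$.

The bracket is consequently a Riemann sum. We conclude that
$\sigma^nR_n(\sigma\vartheta_1,\ldots,\sigma\vartheta_n)$ tends to the Pfaffian
(\ref{Rn}) built from $\hat s$, $\hat t$, $\hat F$ and
\begin{equation}
\{u,v\}=\int_0^\infty(u\,\partial_\alpha v-v\,\partial_\alpha u)\,d\alpha .
\end{equation}
No parameter is left. Scaling with $\varphi/\varphi_c$, observed in
Ref.~\cite{BM} for second moments of the single level current, thus holds for
the crossing correlations of every order.

\subsection{$\varphi\gg\varphi_c$}

The current at the Fermi level is
\begin{equation}\label{I}
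I(\varphi)=\partial_\varphi{\cal N}=\Delta\sum_n\delta(E-e_n)\,i_n
=-2\pi\sum_j[\delta(\theta-\theta_j)-\delta(\theta+\theta_j)],
\end{equation}
where the last sum is over the upward crossings. All its correlation functions
follow from eqn.~(\ref{Rn}). Its mean is zero, since $R_1=\{s,t\}$ is even.

As a check we recover perturbation theory. Fix $\theta$ and $\theta'$ such that
none of $\theta$, $\theta'$, $\theta\pm\theta'$ is a multiple of $\pi$. Each
bracket in ${\cal K}(\theta,\theta')$ is a combination of sums
$\sum_jg(j\sigma)e^{ij\beta}$ with $\beta=\pm\theta\pm\theta'$, where $g$ and its
derivatives have uniform Gaussian bounds. Two summations by parts show that such
a sum is $g(0)/(1-e^{i\beta})+O(\sigma)$. The limit is therefore the Abel sum
formed with the values at $\tau=0$,
\[
s_j=\sin j\theta,\qquad t_j=-\frac{\cos j\theta}{2\pi\sin\theta},\qquad
F=-\frac{\sin\frac12(\theta-\theta')}
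{4\sin\theta\sin\theta'\sin\frac12(\theta+\theta')} .
\]
This gives ${\cal K}_{12},{\cal K}_{21}\to0$ and
\[
{\cal K}_{11}\to\frac{\sin\theta\sin\theta'}{\cos\theta'-\cos\theta},\qquad
{\cal K}_{22}\to\frac1{4\pi^2(\cos\theta'-\cos\theta)} .
\]
The connected part of $R_2$ is
${\cal K}_{12}{\cal K}_{21}-{\cal K}_{11}{\cal K}_{22}$. With eqn.~(\ref{I}) we
find
\begin{equation}\label{pert}
\langle I(\varphi)I(\varphi')\rangle\to
\frac1{\sin^2\pi(\varphi+\varphi')}-\frac1{\sin^2\pi(\varphi-\varphi')} .
\end{equation}
These are the Cooperon and Diffuson terms. The second contains the law
$-1/\pi^2(\varphi-\varphi')^2$ of Ref.~\cite{Szafer}.

\subsection{Correlations of the harmonics}

Write $I(\varphi)=\sum_{p\geq1}I_p\sin2\pi p\varphi$, so that
$I_p=-4\sum_j\sin p\theta_j$. The form (\ref{decouple}) would imply
$\langle I_pI_q\rangle=0$ for $p\neq q$. The exact covariance is
\[
\langle I_pI_q\rangle=16\int R_1\sin p\theta\,\sin q\theta\,d\theta
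+16\iint R_2\sin p\theta\,\sin q\theta'\,d\theta\,d\theta' .
\]
Both $R_1$ and $R_2$ are integrable, also for $N=\infty$. The Riemann--Lebesgue
lemma gives
\begin{equation}\label{RL}
\lim_{p\to\infty}\langle I_pI_{p+k}\rangle=8\tilde R(k),\qquad
\tilde R(k)=\int_{-\pi}^{\pi}R_1(\theta)\cos k\theta\,d\theta .
\end{equation}

By eqn.~(\ref{bound}), $R_1(\theta)\to0$ as $\theta\to0$. On the other hand
$R_1$ is not identically zero, because the heat kernel is positive. Hence $R_1$
is not constant, and $\tilde R(k)\neq0$ for some $k\neq0$. \emph{Thus
eqn.~(\ref{decouple}) is false for every $N$ and every $\tau>0$.} Only even $k$
contribute, since $R_1$ has period $\pi$.

The effect survives in the diffusive limit. We show that for fixed even
$k\geq0$
\begin{equation}\label{Rk}
\tilde R(k)=\frac{\delta_{k0}}{\sqrt{2\pi\tau}}+\frac1\pi-\frac12+O(\sqrt\tau),
\end{equation}
and hence
\begin{equation}\label{harm}
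\lim_{\tau\to0}\,\lim_{p\to\infty}\langle I_pI_{p+k}\rangle=\frac8\pi-4,
\qquad k=2,4,6,\ldots
\end{equation}

By eqn.~(\ref{series}), $\pi e^{\tau m^2}t_m$ has the Fourier series
$\sum_{n\,{\rm odd}}C(m,n)\sin(n-m)\theta$. Here
$C(m,n)=C_{\sgn n}(m\sigma,n\sigma)$, with
\[
C_\pm(\alpha,\beta)=\mp2\,\hat\EE\,\one_{Y>0}\,\one_{\pm U<0}\,
e^{-\alpha Y+\beta U}.
\]
Each derivative of $C_\pm$ is bounded for $\alpha\geq0$, $\pm\beta\geq0$. With
$\alpha_j=(j+\frac12)\sigma$ we obtain
\begin{multline}\label{Rsum}
\tilde R(k)=\frac12\sum_\pm\sum_{j\geq0}e^{-\alpha_j^2-\sigma^2/4}
\Big\{\big[C(j+1,2j+1\pm k)-C(j,2j+1\pm k)\big]\\
-\big[C(j+1,1\pm k)-C(j,-1\pm k)\big]\Big\}.
\end{multline}

The first difference is $\sigma\,(\partial_\alpha C_+)(\alpha_j,2\alpha_j)
+O(\sigma^2)$. The only exceptions are the finitely many $j$ with $2j+1<k$,
which contribute $O(\sigma)$ in all. For $k\geq2$ the second difference,
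averaged over the two signs, is
\[
\tfrac12\sigma\,(\partial_\alpha+2\partial_\beta)(C_++C_-)(\alpha_j,0)
+O(\sigma^2).
\]
For $k=0$ it contains in addition
$(C_+-C_-)(\alpha_j,0)=-e^{\alpha_j^2}\erfc\alpha_j$. This term contributes
$\sum_j\erfc\alpha_j=1/\sigma\sqrt\pi+O(\sigma)$, which is the first term of
eqn.~(\ref{Rk}).

What remains is a Riemann sum. Up to $O(\sigma)$ it equals
\[
\int_0^\infty d\alpha\,e^{-\alpha^2}\,\hat\EE\,\one_{Y>0}
\Big[2Y\,\one_{U<0}\,e^{\alpha(U-V)}-(U-V)\sgn U\;e^{-\alpha Y}\Big].
\]
Let $\phi$ be the standard normal density and $Q(y)=\int_y^\infty\phi$. We pass
to the independent variables $(V\pm U)/\sqrt2$ and use
$\int_0^\infty e^{-\alpha^2-\sqrt2\alpha y}\phi(y)\,d\alpha=Q(y)/\sqrt2$. The
two terms become
\[
2\int_0^\infty Q(y)\,[\phi(0)-\phi(y)]\,dy=\frac1\pi-\frac14,\qquad
-2\int_0^\infty Q(y)\,\phi(y)\,dy=-\frac14 .
\]
This proves eqn.~(\ref{Rk}).

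The number $\tilde R(0)$ is also the mean number of right--moving Bloch modes
when the wire is repeated periodically. Its leading term is the square root law
of Refs.~\cite{Faure,Barra}. The constant $1/\pi-1/2$ is its weak localization
correction.

\section{The conductance ratio}

The one--point function provides a second, independent check of the solution.
Define the mean modulus of the single level current by
$\langle|i|\rangle=\Delta\langle\sum_n\delta(E-e_n)|i_n|\rangle$. By a change of
variables this is the mean number of crossings per unit flux. As densities in
$E$ and $\varphi$,
\begin{equation}
\langle|i(\varphi)|\rangle=4\pi R_1(2\pi\varphi),\qquad
\overline{\langle|i|\rangle}=2\tilde R(0).
\end{equation}
We consider the two quantities
\begin{equation}
\tilde g_c=\lim_{\varphi\to0^+}\frac{\langle|i(\varphi)|\rangle}{\varphi},
\qquad
\tilde g_d=\frac\pi2\,\Big(\overline{\langle|i|\rangle}\Big)^2 .
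\end{equation}
The first is the $g_c$ of Ref.~\cite{BM} with the limit of zero flux taken after
the average. The second would equal $g_d$ if the currents were Gaussian with a
variance independent of the flux.

As $\theta\to0^+$ we have $\im\,[1/\sinh(u+i\theta)]\to-\pi\delta(u)$, while the
real part contributes $O(\theta\ln\theta)$ to $t_j$. Thus
$t_j\to-\frac12h_\tau(0)\erfc(j\sqrt\tau)$. The bound (\ref{bound}) allows us to
take the limit term by term, and for thick wires
\begin{equation}\label{gc}
\tilde g_c=\frac{2\pi^{3/2}}{\sqrt\tau}\sum_{j\geq1}j\,e^{-\tau j^2}
\Big[\erf\big((j+1)\sqrt\tau\big)-\erf\big((j-1)\sqrt\tau\big)\Big].
\end{equation}
With $y=j\sqrt\tau$ the summand is
$4\pi^{-1/2}ye^{-2y^2}[1+\tau(2y^2-1)/3+\ldots]$. The Euler--Maclaurin formula
gives
\begin{equation}\label{gcdiff}
\tilde g_c=\frac{2\pi}{\tau}\Big[1-\frac\tau3+O(\tau^2)\Big].
\end{equation}

For a ring, the sigma model result of Ref.~\cite{FS} reads
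\[
g_c=8\pi^2\frac{E_c}{\Delta}
\Big[1-\frac{\Delta}{\pi E_c}\sum_{n\neq0}\frac1{(2\pi n)^2}\Big].
\]
With $E_c/\Delta=1/4\pi\tau$ this agrees with both terms of eqn.~(\ref{gcdiff}).

Combining eqns.~(\ref{Rk}) and (\ref{gcdiff}), we find
\begin{equation}
\frac{\tilde g_c}{\tilde g_d}
=2\pi\Big[1+\Big(1-\frac2\pi\Big)\sqrt{2\pi\tau}+O(\tau)\Big].
\end{equation}
The known value $2\pi$ is approached from above. The leading correction is of
order $\varphi_c$, and so exceeds the usual weak localization term of order
$\varphi_c^2$.

For $\tau\to\infty$ the term $j=0$ of $R_1=\{s,t\}$ dominates, and
\begin{equation}
\langle|i(\varphi)|\rangle\simeq\sqrt{\pi/\tau}\;e^{-\tau}\,|\sin2\pi\varphi| .
\end{equation}
The relation $\tilde g_c\simeq\pi^2\big(\overline{\langle|i|\rangle}\big)^2$ of
the metal thus turns into $\tilde g_c\simeq\pi^2\,\overline{\langle|i|\rangle}$
in the insulator.

\section{Conclusions}

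The fluxes at which the levels of a DMPK ring cross a given energy form a
Pfaffian point process. Its kernel is explicit for every number of channels and
every length, so that one formula covers diffusion, localization and the whole
crossover between them, at all values of the flux. In the diffusive limit it
yields scaling functions of $\varphi/\varphi_c$ of every order. It reproduces
the Diffuson and Cooperon correlations and the known weak localization
correction to the mean curvature. It also shows, without reference to single
level currents, that the decoupling assumption (\ref{decouple}) fails.

The solution concerns the isotropic quasi--one--dimensional model at one energy.
Quantities that follow a given level as its energy changes, such as the single
level correlator $\langle i(\varphi)i(\varphi')\rangle$ or $g_d$ itself, require
the energy dependence of the transfer matrix. They are not obtained here.

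\end{document}
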